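\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand{\cF}{\mathcal F}
\newcommand{\est}{\operatorname{est}}

\title{Distance labeling schemes of optimal stretch for bridged graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $c$-approximate distance labeling scheme stores a short label at each vertex of a graph, so that two labels suffice to estimate the distance between their owners within a factor $c$. Chepoi, Labourel, and Ratel obtained a $4$-approximate scheme with $O(\log^3 n)$-bit labels for $K_4$-free bridged graphs, and asked whether any constant factor can be achieved with polylogarithmic labels on all bridged graphs. We show that all bridged graphs admit a $4$-approximate scheme with $O(\log^3 n)$-bit labels. For $K_4$-free bridged graphs we lower the factor to $2$, with the same label size. Both constants are optimal: any smaller factor forces labels of $n^{\Omega(1)}$ bits, even if a constant additive error is also allowed.
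\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distance labeling schemes}
A \emph{distance labeling scheme} \cite{Peleg,GPPR} for a class of graphs has two components. The encoder sees a graph $G$ of the class and gives a binary label to each vertex. The decoder sees only the labels of two vertices $u,v$ and has to report their distance $d(u,v)$. The scheme is \emph{$c$-approximate}, or has \emph{stretch} $c$, if the reported value always lies between $d(u,v)$ and $c\,d(u,v)$. For a given class, one would like to know the least stretch that is compatible with labels of polylogarithmic size. We determine it for bridged graphs and for $K_4$-free bridged graphs.

\subsection{Related work}
Exact labels have size $\Theta(n)$ for general $n$-vertex graphs and $\Theta(\log^2 n)$ for trees \cite{Peleg,GPPR,FGNW}. On general graphs, stretch $2k-1$ is possible with $n^{1/k}\log^{O(1)}n$ bits, and dense graphs of large girth show that every constant stretch needs polynomial labels \cite{TZ}. Chordal graphs need $\Omega(n)$ bits for exact distances, but only $O(\log^2 n)$ bits for a constant additive error \cite{GKKPP}. Bounded Gromov hyperbolicity is not enough for a constant stretch: on such graphs, polylogarithmic labels have stretch $\Omega(\log\log n)$ \cite{GL}. Exact polylogarithmic schemes are known for plane graphs of non-positive curvature \cite{CDV} and for cube-free median graphs \cite{CLRmedian}.

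\subsection{Bridged graphs}
A graph is \emph{bridged} if it has no isometric cycle of length greater than $3$ \cite{FJ,SC}. Examples are chordal graphs and the triangular grid. Bridged graphs are the $1$-skeleta of systolic complexes \cite{ChCAT,JS}, and the $K_4$-free ones correspond to complexes of dimension at most two.

The closest work to ours is that of Chepoi, Labourel, and Ratel \cite{CLR}. For $K_4$-free bridged graphs they gave a $4$-approximate scheme with labels of $O(\log^3 n)$ bits and constant decoding time. They asked whether all bridged graphs have a scheme of constant stretch with polylogarithmic labels \cite[Question 1]{CLR}. They also asked whether $\delta$-hyperbolic bridged graphs have a scheme of stretch $O(\delta)$ with labels of $\log^{O(\delta)}n$ bits \cite[Question 2]{CLR}.

More recently, Blufstein, Chepoi, Gui, and Osajda \cite{BCGOdim} bounded the Assouad--Nagata dimension of bridged graphs in which every level of every interval is a path. This class contains the $K_4$-free bridged graphs. Taking the resulting covers at $O(\log n)$ scales gives labels of $O(\log^2 n)$ bits and some constant stretch for that class (see \cite{EHK} for the link between covers and labels). Both \cite{CLR} and \cite{BCGOdim} rely on intervals being planar or nearly so. In an arbitrary bridged graph, the levels of an interval can branch like trees and can contain large cliques \cite{BCGOfit}.

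\subsection{Our results}
Our main result answers both questions of \cite{CLR} affirmatively. Decoding times refer to a word RAM with $\Theta(\log n)$-bit words.

\begin{theorem}\label{t:main}
Bridged graphs on $n$ vertices admit a $4$-approximate distance labeling scheme with labels of $O(\log^3 n)$ bits. The labels are computed in deterministic polynomial time and decoded in $O(\log n)$ time.
\end{theorem}

On $\delta$-hyperbolic bridged graphs the same labels have additive error at most $8\delta+6$ (Proposition~\ref{p:hyp}). For the class studied in \cite{CLR}, the stretch can be halved.

\begin{theorem}\label{t:K4}
$K_4$-free bridged graphs on $n$ vertices admit a $2$-approximate distance labeling scheme with labels of $O(\log^3 n)$ bits. For $0<\varepsilon\le1$, they also admit a $(2+\varepsilon)$-approximate scheme with labels of $O(\log(2/\varepsilon)\log^2 n)$ bits. In both cases the labels are computed in polynomial time and decoded in constant time.
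\end{theorem}

Neither $4$ nor $2$ can be lowered, even for large distances only.

\begin{theorem}\label{t:lower}
Fix $c\ge1$ and let $r\ge 0$. Consider a labeling scheme whose answers lie between $d(u,v)$ and $c\,d(u,v)+r$.
\begin{enumerate}[(i)]
\item If $c<4$ and the scheme handles all $n$-vertex bridged graphs, then it uses labels of $\Omega\big((n/(r+1)^2)^{1/6}\big)$ bits, and of $\Omega(n^{1/5})$ bits when $r=0$.
\item If $c<2$ and the scheme handles all $n$-vertex $K_4$-free bridged graphs, then it uses labels of $\Omega\big((n/(r+1)^2)^{1/3}\big)$ bits, and of $\Omega(n^{1/2})$ bits when $r=0$.
\end{enumerate}
\end{theorem}

Section~\ref{s:ideas} outlines the method, and Section~\ref{s:prelim} collects the tools. Sections~\ref{s:fibers} and~\ref{s:ladders} establish the structural properties of bridged graphs that we need. Theorems~\ref{t:main}, \ref{t:K4}, and~\ref{t:lower} are proved in Sections~\ref{s:scheme}, \ref{s:K4}, and~\ref{s:lower}, respectively.

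\section{Main ideas of the scheme}\label{s:ideas}

From \cite{CLRmedian,CLR} we take the recursive frame: choose a median vertex $m$, split the vertices into \emph{fibers} according to the direction in which they lie from $m$, and handle the pairs belonging to different fibers. We recurse only on the set of vertices to be labeled and keep the ambient graph fixed. Hence the fibers need not be isometric or bridged.

Root the graph at $m$. Two vertices $u,v$ can always be joined through a common ancestor by a path of length at most $2d(u,v)$. If $u$ and $v$ lie in different fibers, then all their common ancestors are \emph{thin}, meaning that every level of their interval to $m$ is a clique. In a $K_4$-free graph these common ancestors lie on just two shortest paths determined by $u$, and this gives stretch $2$.

In general the thin ancestors of $u$ may spread along too many branches to be stored. We replace them by two \emph{ladders}, that is, ancestor-closed sets whose levels are cliques. The branches run together once we move far enough towards $m$, so a ladder of $u$ still meets a ladder of $v$. This detour costs the second factor of $2$.

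It remains to find, from short labels, the level up to which two ladders meet. Since $G$ has no induced $4$-cycle, the families of ladders passing through the parents of the vertices of a given ladder are totally ordered by inclusion. In a suitable ranking of all ladders, these families have only $O(\log n)$ distinct minima, and we store them. This already gives an estimate of at most $4d(u,v)+1$. Only one configuration can attain this value, and $O(\log n)$ more records take care of it.

\section{Preliminaries}\label{s:prelim}

\subsection{General notions}
Graphs to be labeled are finite, simple, and connected. We write $u\sim v$ for adjacency and $I(u,v)=\{x: d(u,x)+d(x,v)=d(u,v)\}$ for the \emph{interval} between $u$ and $v$.

Given a root $m$, the \emph{level} of $u$ is $\ell(u)=d(m,u)$. The vertices of $I(m,u)$, including $u$, are the \emph{ancestors} of $u$, and $A_j(u)$ is the set of ancestors of level $j$. The \emph{parents} of $u$ form the set $P(u)=A_{\ell(u)-1}(u)$. Children and descendants are defined accordingly. We denote by $h(u,v)$ the largest level of a common ancestor of $u$ and $v$. The ancestor relation is transitive, so $u$ and $v$ have a common ancestor at every level from $0$ to $h(u,v)$.

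\subsection{Bridged graphs}
Bridged graphs have convex balls and are weakly modular \cite{FJ,SC,Ch89}. Theorems~\ref{t:main} and~\ref{t:K4} use only the following consequences, which hold for every choice of the root.
\begin{enumerate}[(B1)]
\item The parents of a vertex form a clique.
\item Two adjacent vertices of the same level have a common parent.
\item There is no induced cycle of length $4$ or $5$.
\end{enumerate}
For the lower bounds we use the local-to-global theorem of \cite{ChCAT}: a graph is bridged if its clique complex is simply connected and the neighborhood of no vertex contains an induced cycle of length $4$ or $5$.

\subsection{Minima of chains}
A \emph{chain} is a family of nonempty sets that is totally ordered by inclusion. The next lemma is a derandomized form of the observation behind Cohen's least-element lists \cite{Cohen}.

\begin{lemma}\label{l:order}
Given $N$ chains of subsets of a $q$-element set $X$, one can compute in polynomial time a linear order on $X$ in which the members of each chain have at most $\log_2(N(q+1))$ distinct minima.
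\end{lemma}

\begin{proof}
List the union of each chain as $x_1,x_2,\dots$ so that every member of the chain is a prefix. We build the order by picking the elements of $X$ one at a time, smallest first. For each chain, keep the length $p$ of its longest prefix with no picked element, and a counter $t$, initially $0$. When some $x_i$ with $i\le p$ is picked, $p$ becomes $i-1$ and $t$ increases by one. The minimum of any member of the chain is picked in such a step.

Let $\Phi$ be the sum of $2^t(p+1)$ over all chains. Initially $\Phi\le N(q+1)$. Suppose that the next element is uniform among those not yet picked. The term of a chain is unchanged unless this element is one of $x_1,\dots,x_p$. Conditioned on that event, its mean is $2^{t+1}\frac1p\sum_{i=1}^p i=2^t(p+1)$. Thus some choice does not increase $\Phi$, and we make it. At the end, $2^t\le N(q+1)$ for every chain.
\end{proof}

\section{Ancestors and fibers}\label{s:fibers}

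Until the end of Section~\ref{s:K4}, $G=(V,E)$ is a bridged graph with $n$ vertices, rooted at a vertex $m$.

\subsection{Common ancestors}

\begin{lemma}\label{l:lip}
For all vertices $x,y,y'$ we have $h(x,y')\ge h(x,y)-d(y,y')$. In particular,
\[
h(x,y)\ge\max\{\ell(x),\ell(y)\}-d(x,y).
\]
\end{lemma}

\begin{proof}
It suffices to prove that if $y\sim y'$ and $c$ is an ancestor of $y$, then $h(c,y')\ge\ell(c)-1$. We use induction on $d(c,y)$. If $y'$ is a child of $y$, then $c$ is an ancestor of $y'$. Otherwise some parent $p$ of $y$ is an ancestor of $y'$: either $y'$ itself or the vertex given by (B2). If $c=y$, then $p$ is the required common ancestor. If not, $c$ is an ancestor of a parent $q$ of $y$. By (B1), $q=p$ or $q\sim p$, so $h(c,p)\ge\ell(c)-1$, trivially or by induction. Finally $h(c,y')\ge h(c,p)$.

The second assertion follows from $h(x,x)=\ell(x)$ and symmetry.
\end{proof}

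Consequently
\begin{equation}\label{e:two}
d(u,v)\le\ell(u)+\ell(v)-2h(u,v)\le2d(u,v).
\end{equation}
Thus edges inside the levels can be avoided at the cost of a factor $2$. In dimension two, Hoda and Osajda \cite{HO} also exploit the removal of these edges.

\subsection{Partition into fibers}
For a neighbor $b$ of $m$, let $W(b)$ be the set of descendants of $b$. Its complement is closed under taking ancestors. For $u\in W(b)$ we have $d(b,u)=\ell(u)-1$ and $I(b,u)=I(m,u)\cap W(b)$.

For $x,y\in W(b)$, let $h_b(x,y)$ be the largest level $\ell(c)$ of a vertex $c\in I(b,x)\cap I(b,y)$. Applying Lemma~\ref{l:lip} with root $b$ and shifting the levels by one, we see that both of its inequalities hold for $h_b$ and vertices of $W(b)$.

Order the neighbors of $m$ arbitrarily. For $u\ne m$, let $b(u)$ be the first one that is an ancestor of $u$. The \emph{fibers} are $\{m\}$ and the sets $\{u:b(u)=b\}\subseteq W(b)$. If $u,v\ne m$ lie in different fibers, then, after possibly exchanging them, $b(u)$ precedes $b(v)$. In that case
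\begin{equation}\label{e:sep}
u\in W(b(u))\quad\text{and}\quad v\notin W(b(u)).
\end{equation}

A \emph{median} of $U\subseteq V$ is a vertex $x\in V$ minimizing $\sum_{u\in U}d(x,u)$. The following standard fact is used in the same way in \cite{CLRmedian,CLR}.

\begin{lemma}\label{l:median}
If $|U|\ge2$ and $m$ is a median of $U$, then each fiber contains at most $|U|/2$ vertices of $U$.
\end{lemma}

\begin{proof}
For $b\sim m$ we have $0\le\sum_{u\in U}(d(b,u)-d(m,u))\le|U\setminus W(b)|-|U\cap W(b)|$.
\end{proof}

\subsection{Edges leaving $W(b)$}
A vertex $w$ is \emph{thin} if every set $A_j(w)$ is a clique. The root is thin, and so is every ancestor of a thin vertex.

\begin{lemma}\label{l:cross}
Let $b\sim m$, and let $wz$ be an edge with $z\in W(b)$ and $w\notin W(b)$. Then $\ell(z)\in\{\ell(w),\ell(w)+1\}$, and
\[
A_{\ell(y)-1}(w)\subseteq P(y)\qquad\text{for every }y\in I(b,z).
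\]
In particular, $w$ is thin.
\end{lemma}

\begin{proof}
The first assertion holds because $z$ is not a parent of $w$. We next prove, for all edges $wz$ as in the statement, that
\begin{equation}\label{e:parents}
\ell(w)=\ell(z)\quad\Longrightarrow\quad P(w)\subseteq P(z).
\end{equation}
We use induction on the common level. At level $1$ both sets equal $\{m\}$. At a higher level, let $c$ be a common parent of $w$ and $z$, and let $z'$ be a parent of $z$ in $W(b)$. Since $c\notin W(b)$, we have $c\sim z'$ by (B1), and $P(c)\subseteq P(z')$ by induction.

Take $p\in P(w)\setminus\{c\}$. By (B1) and (B2), $p$ and $c$ have a common parent $c'$, and $c'\sim z'$. So $z',z,w,p,c'$ is a $5$-cycle. The vertex $c'$ is adjacent to neither $z$ nor $w$, because of their levels. Also $z'\nsim w$, because $w\notin W(b)$. If $p\nsim z$, then either this cycle or the $4$-cycle $z',z,w,p$ is induced, contrary to (B3). Hence $p\in P(z)$, which proves \eqref{e:parents}.

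We now prove the inclusion of the lemma by induction on $d(y,z)$. For $y=z$, it is trivial if $z$ is a child of $w$, and it is \eqref{e:parents} otherwise. If $y\neq z$, then $y$ is a parent of some $y'\in I(b,z)$, and $A_{\ell(y)}(w)\subseteq P(y')$ by induction. Every $x\in A_{\ell(y)}(w)$ lies outside $W(b)$, so it differs from $y$, and it is adjacent to $y$ by (B1). Thus $P(x)\subseteq P(y)$ by \eqref{e:parents}. As $\ell(y)\le\ell(w)$, these sets $P(x)$ cover $A_{\ell(y)-1}(w)$.

Finally, each $A_j(w)$ with $j<\ell(w)$ lies in some $P(y)$, which is a clique.
\end{proof}

\begin{lemma}\label{l:outside}
Let $u\in W(b)$ and $x\in I(m,u)\setminus W(b)$. Then $x$ is thin and is a parent of a vertex of $I(b,u)$.
\end{lemma}

\begin{proof}
A shortest path from $x$ to $u$ enters $W(b)$ through an edge $wz$, where $x$ is an ancestor of $w$ and $z\in I(b,u)$ is a child of $w$. Apply Lemma~\ref{l:cross} with a vertex $y\in I(b,z)$ of level $\ell(x)+1$.
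\end{proof}

\section{Ladders}\label{s:ladders}

A \emph{ladder} is a nonempty set of vertices that is closed under taking ancestors and whose vertices of any given level form a clique. We associate with each vertex $u$ two ladders contained in $I(m,u)$.

\subsection{The main ladder}
Let $t(u)$ be a thin ancestor of $u$ of largest level, and let $\tau(u)=d(u,t(u))$. The \emph{main ladder} of $u$ is $M(u)=I(m,t(u))$.

\begin{lemma}\label{l:mainladder}
Let $w$ be a thin vertex and $v$ any vertex. Then $\tau(v)\le d(v,w)$. Moreover, $M(v)$ contains an ancestor of $w$ at every level $j$ with
\[
0\le j\le\max\{\ell(v),\ell(w)\}-d(v,w)-\tau(v).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:lip}, $h(v,w)\ge\max\{\ell(v),\ell(w)\}-d(v,w)$. Common ancestors of $v$ and $w$ are thin, so $\tau(v)\le\ell(v)-h(v,w)\le d(v,w)$. By Lemma~\ref{l:lip} again, $h(t(v),w)\ge h(v,w)-\tau(v)$.
\end{proof}

\subsection{The lateral ladder}
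Let $u\ne m$ and $X(u)=I(m,u)\setminus W(b(u))$. The \emph{lateral ladder} of $u$ is
\[
L(u)=\{m\}\cup\bigcup_{x\in X(u)}\{p\in I(m,x):\ \ell(p)\le2\ell(x)+1-\ell(u)\}.
\]
We also set $L(m)=\{m\}$.

\begin{lemma}\label{l:isladder}
The set $L(u)$ is a ladder.
\end{lemma}

\begin{proof}
It is clearly closed under taking ancestors. Let $b=b(u)$, and let $p,p'\in L(u)$ have the same level $j\ge1$, with witnesses $x,x'\in X(u)$. Put $s=\min\{\ell(x),\ell(x')\}$. Then $j\le s$ and $j\le2s+1-\ell(u)$. Since $X(u)$ is closed under taking ancestors, we may assume that $\ell(x)=\ell(x')=s$.

By Lemma~\ref{l:outside}, $x$ and $x'$ have children $y$ and $y'$ in $I(b,u)$. By Lemma~\ref{l:lip},
\[
h_b(y,y')\ge h_b(y,u)-d(u,y')=(s+1)-(\ell(u)-s-1)\ge j+1.
\]
Take $c\in I(b,y)\cap I(b,y')$ of level $j+1$. Lemma~\ref{l:cross}, applied to the edges $xy$ and $x'y'$, gives $p,p'\in P(c)$. By (B1), $p$ and $p'$ are equal or adjacent.
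\end{proof}

\begin{lemma}\label{l:lateral}
Let $u\ne m$ and $b=b(u)$. Let $wz$ be an edge with $z\in W(b)$ and $w\notin W(b)$. Put $\alpha=d(u,z)+1$ and $k=\max\{\ell(u),\ell(z)\}$. Then $\varnothing\ne A_j(w)\subseteq L(u)$ whenever $0\le j\le k-2\alpha+1$.
\end{lemma}

\begin{proof}
Put $s=k-\alpha$, so that $s\ge j\ge0$. By Lemma~\ref{l:lip}, $h_b(u,z)\ge s+1$. Take $y\in I(b,u)\cap I(b,z)$ of level $s+1$. By Lemma~\ref{l:cross}, $s\le\ell(w)$ and $A_s(w)\subseteq P(y)$. Hence $A_s(w)\subseteq X(u)$. Every vertex of $A_j(w)$ is an ancestor of a vertex of $A_s(w)$, and $j\le k-2\alpha+1\le2s+1-\ell(u)$.
\end{proof}

\subsection{Chains defined by a ladder}
For a family $\cF$ of ladders and a vertex $x\ne m$, let
\[
\cF(x)=\{\Gamma\in\cF:\ \Gamma\cap P(x)\ne\varnothing\}.
\]

\begin{lemma}\label{l:chain}
Let $\Lambda\in\cF$.
\begin{enumerate}[(i)]
\item For each $j\ge1$, the sets $P(x)$ with $x\in\Lambda$ and $\ell(x)=j$ form a chain.
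\item The sets $\cF(x)$ with $x\in\Lambda\setminus\{m\}$ form a chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $x,x'\in\Lambda$ have level $j$, and that $p\in P(x)\setminus P(x')$ and $p'\in P(x')\setminus P(x)$. Then $x\sim x'$ and $p\sim p'$ because $\Lambda$ is a ladder. So $x,x',p',p$ is an induced $4$-cycle, contrary to (B3).

(ii) Each of these sets contains $\Lambda$. For two vertices of the same level, use (i). Now let $x,x'\in\Lambda$ with $\ell(x)>\ell(x')\ge1$, and let $\Gamma\in\cF(x)$. The set $\Gamma\cap\Lambda$ meets $P(x)$ and is closed under taking ancestors. So it contains a vertex $y$ of level $\ell(x')$. As $y=x'$ or $y\sim x'$, these two vertices have a common parent by (B2). This parent belongs to $\Gamma$. Hence $\cF(x)\subseteq\cF(x')$.
\end{proof}

\section{Distance labeling scheme}\label{s:scheme}

\subsection{Encoding}\label{s:enc}
The encoder is recursive and starts with $U=V$. If $|U|=1$, it stops. Otherwise it roots $G$ at a median $m$ of $U$ and appends one \emph{block} to the label of each $u\in U$. It then recurses on every nonempty intersection of $U$ with a fiber. All notions are taken in the whole graph $G$ with the current root.

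Let $\cF=\{M(u),L(u):u\in U\}$. We apply Lemma~\ref{l:order} twice.
\begin{itemize}
\item Order $\cF$ using the at most $2n$ chains of Lemma~\ref{l:chain}(ii). For $x\ne m$ lying in a ladder of $\cF$, let $\Gamma(x)$ be the minimum of $\cF(x)$.
\item Order $V$ using the at most $2n^2$ chains of Lemma~\ref{l:chain}(i). For $x\ne m$, let $f(x)$ be the minimum of $P(x)$.
\end{itemize}
Then $\Gamma(\cdot)$ takes $O(\log n)$ values on each ladder of $\cF$, and $f$ takes $O(\log n)$ values on each level of such a ladder. For $\Gamma\in\cF$, let $j(u,\Gamma)$ be the largest level at which $\Gamma$ contains an ancestor of $u$.

The block of $u$ holds the identifier of its fiber, the number $\ell(u)$, and the following records, without repetitions.
\begin{enumerate}[(R1)]
\item For every $x\in(M(u)\cup L(u))\setminus\{m\}$: the identifier of $\Gamma(x)$ and the number $j(u,\Gamma(x))$.
\item For every $x\in L(u)\setminus\{m\}$ of level $\ell(u)-2\tau(u)-1$ or $\ell(u)-2\tau(u)+1$: the vertex $f(x)$ and its level.
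\item For every ladder $\Gamma$ stored in (R1) with $j(u,\Gamma)<\ell(u)$, and for one arbitrarily chosen ancestor $x$ of $u$ of level $j(u,\Gamma)+1$: the vertex $f(x)$ and its level.
\end{enumerate}
The vertices stored in (R2) and (R3) are the \emph{hubs} of $u$. They are ancestors of $u$. A block has $O(\log n)$ records of $O(\log n)$ bits each.

\subsection{Distance queries}
Given the labels of $u$ and $v$, the decoder finds the first position at which their blocks have different fiber identifiers. If there is none, then $u=v$. Otherwise these two blocks come from the same recursive step. The decoder returns the least value $\est(u,v)$ among the following:
\begin{enumerate}[(E1)]
\item $\ell(u)+\ell(v)$;
\item $\ell(u)+\ell(v)-2\min\{j(u,\Gamma),j(v,\Gamma)\}+1$, for each ladder $\Gamma$ stored in both blocks;
\item $\ell(u)+\ell(v)-2\ell(c)$, for each hub $c$ stored in both blocks.
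\end{enumerate}

\subsection{Correctness and complexity}
Fix a recursive step, and two vertices $u,v\in U$ lying in different fibers.

\begin{lemma}\label{l:est}
We have $\est(u,v)\ge d(u,v)$. Furthermore,
\begin{equation}\label{e:three}
\est(u,v)\le\ell(u)+\ell(v)-2g+3
\end{equation}
holds if $g\le1$, and also if one of the two ladders of $u$ shares a vertex of level $g$ with one of the two ladders of $v$.
\end{lemma}

\begin{proof}
The values (E1) and (E3) are lengths of walks from $u$ to $v$. In (E2), the ladder $\Gamma$ contains an ancestor of $u$ and an ancestor of $v$ at level $\min\{j(u,\Gamma),j(v,\Gamma)\}$. These are equal or adjacent, so (E2) is also at least $d(u,v)$.

For $g\le1$, inequality \eqref{e:three} follows from (E1). Otherwise let $x$ be the shared vertex. Both blocks store $\Gamma(x)$. This ladder contains a parent of $x$, which is a common ancestor of $u$ and $v$ of level $g-1$. Now (E2) gives \eqref{e:three}.
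\end{proof}

\begin{proposition}\label{p:four}
We have $\est(u,v)\le4d(u,v)$.
\end{proposition}

\begin{proof}
Write $d=d(u,v)$. If $u$ or $v$ is $m$, then (E1) equals $d$. Otherwise we may assume \eqref{e:sep}; let $b=b(u)$. A shortest path from $u$ to $v$ contains an edge from a vertex $z\in W(b)$ to a vertex $w\notin W(b)$. By Lemma~\ref{l:cross}, $w$ is thin and $\ell(w)\le\ell(z)$. Put
\[
\alpha=d(u,w)=d(u,z)+1,\qquad\beta=d(w,v),\qquad k=\max\{\ell(u),\ell(z)\},
\]
so that $d=\alpha+\beta$ and $\alpha\ge1$. Let $g$ be the smaller of the two numbers
\[
g_1=\max\{\ell(v),\ell(w)\}-2\beta\qquad\text{and}\qquad g_2=k-2\alpha+1.
\]
If $g\ge0$, then $M(v)$ meets $A_g(w)$ by Lemma~\ref{l:mainladder}, and $A_g(w)\subseteq L(u)$ by Lemma~\ref{l:lateral}. Therefore \eqref{e:three} holds, whatever the value of $g$.

\smallskip\noindent\textbf{Case 1.} $g=g_1$.
Since $\ell(u)\le\ell(w)+\alpha$, we have $\ell(u)+\ell(v)\le2\max\{\ell(v),\ell(w)\}+\alpha$. So \eqref{e:three} gives $\est(u,v)\le\alpha+4\beta+3\le4d$.

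\smallskip\noindent\textbf{Case 2.} $g=g_2$.
Now \eqref{e:three} reads
\[
\est(u,v)\le(\ell(u)+\ell(v)-2k)+4\alpha+1.
\]
We have $\ell(u)\le k$ and $\ell(v)\le\ell(w)+\beta\le k+\beta$. Hence the right-hand side is at most $4d$, unless $\beta=0$ and $\ell(u)=\ell(v)=k$.

Assume that we are in this last situation. Then $v=w$ is thin, $M(v)=I(m,v)$, and $g=k-2d+1$. If $g\le1$, then (E1) equals $2k\le4d$. So let $g\ge2$, and recall that $A_g(v)\subseteq L(u)$. Lemma~\ref{l:mainladder}, applied to $u$ and the thin vertex $v$, gives $\tau(u)\le d$.

\smallskip\noindent\textbf{Subcase 2a.} $\tau(u)\le d-2$.
Then $k-d-\tau(u)\ge g+1$. By Lemma~\ref{l:mainladder}, $M(u)$ and $M(v)$ share a vertex of level $g+1$. Lemma~\ref{l:est} gives $\est(u,v)\le2k-2(g+1)+3=4d-1$.

\smallskip\noindent\textbf{Subcase 2b.} $\tau(u)\in\{d-1,d\}$.
Then $g=\ell(u)-2\tau(u)\pm1$. By (R2), $f(x)$ is a hub of $u$ for every $x\in A_g(v)$. Take any $x_0\in A_g(v)$, and let $\Gamma=\Gamma(x_0)$. Both blocks store $\Gamma$, and $j(v,\Gamma)\ge g-1$.

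If $j(v,\Gamma)\ge g$, then $\Gamma$ meets $A_g(v)\subseteq I(m,u)$, so $j(u,\Gamma)\ge g$ as well. Then (E2) is at most $2k-2g+1=4d-1$.

If $j(v,\Gamma)=g-1$, then by (R3) the vertex $v$ has a hub $f(x)$ with $x\in A_g(v)$. This is also a hub of $u$, and (E3) equals $2k-2(g-1)=4d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:est} and Proposition~\ref{p:four} give the stretch. By Lemma~\ref{l:median}, a label has $O(\log n)$ blocks, each of $O(\log^2 n)$ bits. There are fewer than $n$ recursive steps, and each takes polynomial time. Pad the blocks to a common length and sort their records by identifier. The decoder then finds the relevant blocks, and the records they share, in $O(\log n)$ time.
\end{proof}

\subsection{Hyperbolic bridged graphs}
A graph is \emph{$\delta$-hyperbolic} if, for any four vertices, the two largest of the three sums $d(a,b)+d(c,e)$, $d(a,c)+d(b,e)$, $d(a,e)+d(b,c)$ differ by at most $2\delta$.

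\begin{proposition}\label{p:hyp}
If the bridged graph $G$ is $\delta$-hyperbolic, then $\est(u,v)\le d(u,v)+8\delta+6$.
\end{proposition}

\begin{proof}
We may again assume \eqref{e:sep}. Let $x$ be a common ancestor of $u$ and $v$ of level $h(u,v)$, and put $D=\ell(u)+\ell(v)-2\ell(x)$. By Lemma~\ref{l:outside}, $x$ is thin. So $M(u)$ contains a vertex $x'$ of level $\ell(x)$. Hyperbolicity for $m,u,x,x'$ gives $d(x,x')\le2\delta$. Put $i=\ell(x)-\lfloor2\delta\rfloor$. If $i\ge1$, then $M(u)$ meets the clique $A_i(x)$ by Lemma~\ref{l:lip}, and so does $M(v)$ for the same reason. By (B2), the two ladders then share a vertex of level $i-1$. In all cases Lemma~\ref{l:est} gives $\est(u,v)\le D+4\delta+5$.

We now use the fact that metric triangles of bridged graphs are strongly equilateral \cite{Ch89}. A quasi-median of $m,u,v$ therefore gives vertices $m',u',v'$ at pairwise distance $s$ with the following properties. The vertex $m'$ is a common ancestor of $u$ and $v$, we have $d(u,m')+d(m',v)=d(u,v)+s$, and all of $I(u',v')$ is at distance $s$ from $m'$. Thus $D\le d(u,v)+s$. Take $y\in I(u',v')$ with $d(u',y)=\lfloor s/2\rfloor$. The three sums for $m',u',v',y$ are $2s$, $s+\lceil s/2\rceil$, and $s+\lfloor s/2\rfloor$. Hence $s\le4\delta+1$, and the bound follows.
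\end{proof}

\section{$K_4$-free bridged graphs}\label{s:K4}

In this section $G$ is $K_4$-free. By (B1), every vertex has at most two parents, for any choice of the root. Let $T$ be the set of vertices joined to $m$ by a unique shortest path. With the edges to their parents, they form a tree rooted at $m$.

Part (ii) of the next lemma corresponds to the description of starshaped trees and exits in \cite[Sections 4.2 and 6.3]{CLR}. The gain over \cite{CLR} comes from measuring all exits in the single tree $T$.

\begin{lemma}\label{l:exits}
\begin{enumerate}[(i)]
\item If $u$ and $v$ lie in different fibers, then all their common ancestors belong to $T$.
\item For every vertex $u$, the rooted subtree $T\cap I(m,u)$ has at most two leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear if $u$ or $v$ is $m$. Otherwise assume \eqref{e:sep} and let $b=b(u)$. A common ancestor $x$ lies outside $W(b)$. By Lemma~\ref{l:outside}, it has a child $y\in I(b,u)$. For $1\le j\le\ell(x)$, take $y_j\in I(b,y)$ of level $j+1$. The set $P(y_j)$ contains $A_j(x)$ by Lemma~\ref{l:cross}, and it also contains a vertex of $W(b)$. As $|P(y_j)|\le2$, we get $|A_j(x)|=1$. Hence $x\in T$.

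(ii) The children in $I(m,u)$ of a vertex of $I(m,u)$ are its parents for the root $u$, so there are at most two of them. Suppose that $S=T\cap I(m,u)$ has at least three leaves. Then $S$ has vertices $p$ and $q$, each with two children in $S$, such that $q$ is a proper descendant of $p$. Let $c$ be the child of $p$ in $S$ that is not an ancestor of $q$.

Since $q\in I(u,p)$ and $p\sim c$, Lemma~\ref{l:lip} with root $u$ gives a vertex $q'\in I(u,q)\cap I(u,c)$ with $d(u,q')=d(u,q)-1$. For the root $m$, the vertex $q'$ is a child of $q$ in $I(m,u)$, so $q'\in T$. It is also a descendant of $c$. The unique shortest path from $m$ to $q'$ therefore contains both $c$ and $q$. As $\ell(c)\le\ell(q)$, the vertex $c$ is an ancestor of $q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:K4}]
Freedman, Gawrychowski, Nicholson, and Weimann \cite{FGNW} give two schemes for trees, both with constant decoding time. One is exact and uses $O(\log^2n)$ bits. The other has stretch $1+\varepsilon/2$ and uses $O(\log(2/\varepsilon)\log n)$ bits.

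We use the recursion of Section~\ref{s:enc} with different blocks. Call the leaves of $T\cap I(m,u)$ the \emph{exits} of $u$. For each of its at most two exits $e$, the vertex $u$ stores $d(u,e)$ and the exact label of $e$ in $T$. At the step that separates $u$ and $v$, the decoder returns
\[
\min\ \{d(u,e)+d_T(e,e')+d(e',v)\},
\]
where $e$ ranges over the exits of $u$ and $e'$ over those of $v$. This value is the length of a walk from $u$ to $v$.

Let $x$ be a common ancestor of $u$ and $v$ of level $h(u,v)$. By Lemma~\ref{l:exits}(i), $x$ is an ancestor in $T$ of an exit of $u$ and of an exit of $v$. So the returned value is at most $\ell(u)+\ell(v)-2h(u,v)$, which is at most $2d(u,v)$ by \eqref{e:two}.

Labels have $O(\log^3n)$ bits. With approximate labels for $T$, they have $O(\log(2/\varepsilon)\log^2n)$ bits and the stretch is at most $2+\varepsilon$.

To locate the separating step in constant time, view $u$ as a leaf of the recursion tree, which has fewer than $2n$ nodes. Store its depth and its exact distance label in that tree. This adds $O(\log^2n)$ bits and lets the decoder compute the depth of the lowest common ancestor of two leaves.
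\end{proof}

\section{Lower bounds}\label{s:lower}

We use the classical counting argument on subgraphs of a dense graph of large girth (see, e.g., \cite{TZ}). The task is to realize these subgraphs inside bridged graphs with a distance gap of $4$.

\subsection{Gluing sectors}
Let $H$ be a bipartite graph of girth at least $12$ without isolated vertices. Call the vertices of one side \emph{points} and those of the other side \emph{lines}. Two distinct points are \emph{collinear} if they have a common neighbor.

Fix $k\ge1$. For each edge $e=pK$ of $H$, where $p$ is a point and $K$ is a line, take a \emph{sector}
\[
\{(a,s)_e:\ a,s\in\mathbb Z,\ a\ge s\ge0,\ a+s\le2k\}.
\]
Two vertices of a sector are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. So a sector is half of an equilateral triangle of the triangular grid. The graph $G_k(H)$ is obtained from the sectors as follows.
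\begin{itemize}
\item Identify all vertices $(0,0)_e$ into one vertex $m$.
\item For each point $p$ and $a\ge1$, identify the vertices $(a,0)_e$ with $e\ni p$ into one vertex $p_a$.
\item For each line $K$ and $s\ge1$, identify the vertices $(s,s)_e$ with $e\ni K$ into one vertex $K_s$.
\item For each line $K$ and $0\le s<k$, make the vertices $(s+1,s)_e$ with $e\ni K$ pairwise adjacent.
\end{itemize}
The sectors around a line of degree $3$ form a piece of the triplane of \cite{BCGOfit}.

\begin{lemma}\label{l:bridged}
The graph $G_k(H)$ is bridged. If all lines have degree at most $2$, then it is $K_4$-free.
\end{lemma}

\begin{proof}
We first describe the neighborhoods in the graph built without the constraint $a+s\le2k$. Those of $G_k(H)$ are induced subgraphs of them.
\begin{itemize}
\item The neighborhood of $m$ is the collinearity graph. In an induced cycle of length $4$ or $5$, consecutive edges would come from distinct lines. This would give a cycle of length at most $10$ in $H$.
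\item The neighborhood of $p_a$ consists of the paths $p_{a-1},(a-1,1)_e,(a,1)_e,p_{a+1}$ for $e=pK$, which share only their ends. For $a=1$, read $p_0$ as $m$, and read $(0,1)_e$ as the possibly empty clique of vertices $q_1$ with $q\ne p$ on $K$. The girth of $H$ excludes further edges.
\item The neighborhood of $K_s$ consists of the disjoint paths $(s,s-1)_e,(s+1,s-1)_e,(s+1,s)_e$ for $e\ni K$. Their first vertices form a clique, and so do their last vertices.
\item For $s\ge1$, the neighborhood of $(s+1,s)_e$ is the $6$-cycle of the grid, with the missing vertex $(s,s+1)$ replaced by the possibly empty clique of the other vertices $(s+1,s)_{e'}$ on the same line.
\item Every other neighborhood is a $6$-cycle.
\end{itemize}
None of these graphs has an induced cycle of length $4$ or $5$. If all lines have degree at most $2$, none has a triangle, so $G_k(H)$ is $K_4$-free.

Now delete the vertices other than $m$ by decreasing $a+s$, and for equal $a+s$ by increasing $s$. When $(a,s)_e$ with $a>s$ is deleted, each of its remaining neighbors is equal or adjacent to $(a-1,s)_e$. When $K_s$ is deleted, its remaining neighbors $(s,s-1)_e$ form a clique. In both cases the link of the deleted vertex is a cone, so the homotopy type of the clique complex is unchanged. This complex is therefore contractible, and the local-to-global theorem applies.
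\end{proof}

\begin{lemma}\label{l:gap}
Let $p,q$ be distinct points and let $K$ be a line. Distances in $G_k(H)$ satisfy the following.
\begin{enumerate}[(i)]
\item If $pK$ is an edge of $H$, then $d(p_{2k},K_k)\le k$. If $d_H(p,K)\ge5$, then $d(p_{2k},K_k)\ge4k$.
\item If $p$ and $q$ are collinear, then $d(p_{2k},q_{2k})\le2k$. Otherwise $d(p_{2k},q_{2k})\ge4k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bounds come from the paths $a+s=2k$ of the sectors.

For the lower bounds, give the vertices of $H$ at distance $0,1,2,3$ from $p$ the weights $\omega=1,1,0,-1$, respectively. Give all other points weight $-1$ and all other lines weight $-2$. For an edge $e=yY$ with point $y$ and line $Y$, put
\[
\psi((a,s)_e)=(a-s)\,\omega(y)+s\,\omega(Y).
\]
This is compatible with the identifications. The pair $(\omega(y),\omega(Y))$ is one of
\[
(1,1),\quad(0,1),\quad(0,-1),\quad(-1,-1),\quad(-1,-2).
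\]
Along an edge of the sector, $\psi$ changes by $\pm\omega(y)$, $\pm(\omega(Y)-\omega(y))$, or $\pm(2\omega(y)-\omega(Y))$, hence by at most $1$. Along an added edge, it changes by the difference of the weights of two collinear points, which is again at most $1$. So $\psi$ is $1$-Lipschitz. We have $\psi(p_{2k})=2k$. Finally, $\psi(K_k)=-2k$ if $d_H(p,K)\ge5$, and $\psi(q_{2k})=-2k$ if $q$ is not collinear with $p$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For each prime $\pi$ there are $(\pi+1)$-regular bipartite graphs of girth $12$ with $\Theta(\pi^5)$ vertices \cite{Benson}. There are also such graphs of girth $6$ with $\Theta(\pi^2)$ vertices, namely the incidence graphs of projective planes. Below we take $\pi$ as large as possible subject to all our graphs having at most $n$ vertices, using Bertrand's postulate. We then attach leaves to reach exactly $n$ vertices. This preserves distances, bridgedness, and $K_4$-freeness.

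(i) Let $H_0$ be the graph of girth $12$, and let $k=\lfloor r/(4-c)\rfloor+1$. Then $ck+r<4k$. For $Z\subseteq E(H_0)$, let $H_Z$ be the graph $(V(H_0),Z)$ with a new leaf attached to each vertex. The bridged graph $G_k(H_Z)$ has $O(k^2\pi^6)$ vertices, and only $O(\pi^5)$ vertices when $k=1$.

Let $pK$ be an edge of $H_0$. If $pK\notin Z$, then $d_{H_Z}(p,K)\ge11$. By Lemma~\ref{l:gap}(i), the answer of the scheme for $p_{2k}$ and $K_k$ is less than $4k$ exactly when $pK\in Z$. Thus the labels of $O(\pi^5)$ vertices determine $Z$. There are $2^{\Theta(\pi^6)}$ choices of $Z$, so some label has $\Omega(\pi)$ bits. This gives both bounds.

(ii) Let $H_0$ be the graph of girth $6$, and let $k=\lfloor r/(4-2c)\rfloor+1$. Then $2ck+r<4k$. For $Z\subseteq E(H_0)$, form $H_Z$ as follows. Take the vertices of $H_0$ as points, subdivide each edge of $Z$ by a line, and attach a line of degree one to each point. Then $H_Z$ has girth at least $12$, and $G_k(H_Z)$ is a $K_4$-free bridged graph with $O(k^2\pi^3)$ vertices. By Lemma~\ref{l:gap}(ii), the labels of the $O(\pi^2)$ vertices $p_{2k}$ determine $Z$. There are $2^{\Theta(\pi^3)}$ choices of $Z$, so again some label has $\Omega(\pi)$ bits.

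When $r=0$, use instead the graph $(V(H_0),Z)$ together with a universal vertex. It is $K_4$-free, it is bridged by the local-to-global theorem, and it has $O(\pi^2)$ vertices. Any stretch below $2$ distinguishes distance $1$ from distance $2$, and so recovers $Z$.
\end{proof}

\section{Conclusion}

The least stretch achievable with polylogarithmic labels is $4$ for bridged graphs and $2$ for $K_4$-free bridged graphs. The graphs that force stretch $4$ contain large cliques, so the intermediate classes are not settled.

\begin{question}
For fixed $t\ge5$, what is the least stretch achievable with polylogarithmic labels on $K_t$-free bridged graphs?
\end{question}

By our results the answer lies between $2$ and $4$. We have not shown that the size of the labels is optimal, and we have not tried to match the $O(n^2\log n)$ encoding time of \cite{CLR}.

\begin{question}
Do labels of $O(\log^2n)$ bits suffice in Theorem~\ref{t:main}, or for stretch exactly $2$ in Theorem~\ref{t:K4}?
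\end{question}

\begin{thebibliography}{99}

\bibitem{Benson} C.~T. Benson. Minimal regular graphs of girths eight and twelve. \emph{Canad. J. Math.}, 18:1091--1094, 1966.

\bibitem{BCGOfit} M.~Blufstein, V.~Chepoi, H.~Gui, and D.~Osajda. Fit systolic groups, exactly. arXiv:2602.16472, 2026.

\bibitem{BCGOdim} M.~Blufstein, V.~Chepoi, H.~Gui, and D.~Osajda. Assouad--Nagata dimension of systolic complexes with almost flat intervals. arXiv:2611.05763, 2026.

\bibitem{Ch89} V.~Chepoi. Classification of graphs by means of metric triangles. \emph{Metody Diskret. Analiz.}, 49:75--93, 1989.

\bibitem{ChCAT} V.~Chepoi. Graphs of some CAT(0) complexes. \emph{Adv. Appl. Math.}, 24:125--179, 2000.

\bibitem{CDV} V.~Chepoi, F.~F. Dragan, and Y.~Vax\`es. Distance and routing labeling schemes for non-positively curved plane graphs. \emph{J. Algorithms}, 61:60--88, 2006.

\bibitem{CLRmedian} V.~Chepoi, A.~Labourel, and S.~Ratel. Distance and routing labeling schemes for cube-free median graphs. \emph{Algorithmica}, 83:252--296, 2021.

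\bibitem{CLR} V.~Chepoi, A.~Labourel, and S.~Ratel. Distance labeling schemes for $K_4$-free bridged graphs. arXiv:2007.14192. Short version in \emph{SIROCCO}, 2020.

\bibitem{Cohen} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 55:441--453, 1997.

\bibitem{EHK} L.~Esperet, N.~Harms, and A.~Kupavskii. Sketching distances in monotone graph classes. arXiv:2202.09253, 2022.

\bibitem{FJ} M.~Farber and R.~E. Jamison. On local convexity in graphs. \emph{Discrete Math.}, 66:231--247, 1987.

\bibitem{FGNW} O.~Freedman, P.~Gawrychowski, P.~K. Nicholson, and O.~Weimann. Optimal distance labeling schemes for trees. In \emph{PODC}, pages 185--194, 2017.

\bibitem{GKKPP} C.~Gavoille, M.~Katz, N.~A. Katz, C.~Paul, and D.~Peleg. Approximate distance labeling schemes. In \emph{ESA}, pages 476--487, 2001.

\bibitem{GL} C.~Gavoille and O.~Ly. Distance labeling in hyperbolic graphs. In \emph{ISAAC}, pages 1071--1079, 2005.

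\bibitem{GPPR} C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz. Distance labeling in graphs. \emph{J. Algorithms}, 53:85--112, 2004.

\bibitem{HO} N.~Hoda and D.~Osajda. Two-dimensional systolic complexes satisfy property A. \emph{Internat. J. Algebra Comput.}, 28:1247--1254, 2018.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski. Simplicial nonpositive curvature. \emph{Publ. Math. IH\'ES}, 104:1--85, 2006.

\bibitem{Peleg} D.~Peleg. Proximity-preserving labeling schemes. \emph{J. Graph Theory}, 33:167--176, 2000.

\bibitem{SC} V.~Soltan and V.~Chepoi. Conditions for invariance of set diameters under $d$-convexification in a graph. \emph{Cybernetics}, 19:750--756, 1983.

\bibitem{TZ} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 52:1--24, 2005.

\end{thebibliography}

\appendix
\section{Glossary}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{p{0.22\linewidth}p{0.7\linewidth}}
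\hline
\textbf{Notation} & \textbf{Meaning, for the current root $m$}\\
\hline
$\ell(u)$, $P(u)$, $A_j(u)$ & Level, parents, and ancestors of level $j$ of $u$.\\
$h(u,v)$, $h_b(u,v)$ & Largest level of a common ancestor, in $G$ and in $W(b)$.\\
$W(b)$ & Descendants of the neighbor $b$ of $m$.\\
$b(u)$ & First neighbor of $m$ that is an ancestor of $u$.\\
Thin vertex $w$ & Every $A_j(w)$ is a clique.\\
$t(u)$, $\tau(u)$ & A thin ancestor of $u$ of largest level, and its distance to $u$.\\
Ladder & Nonempty ancestor-closed set whose levels are cliques.\\
$M(u)$, $L(u)$ & Main and lateral ladders of $u$.\\
$\Gamma(x)$, $f(x)$ & First ladder of $\cF$ meeting $P(x)$, and first vertex of $P(x)$.\\
$j(u,\Gamma)$ & Largest level at which $\Gamma$ contains an ancestor of $u$.\\
\hline
\end{tabular}
\end{center}

\end{document}
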